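\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title[One Family of Lorentzian Sasaki-Einstein Links]
{One Family of Lorentzian Sasaki-Einstein Links for All Connected Sums of
$S^{2}\times S^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gomez proved that every connected sum $\#kS^{2}\times S^{3}$ is the link of a
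weighted homogeneous singularity carrying negative Sasaki $\eta$-Einstein and
Lorentzian Sasaki-Einstein metrics. We give a short proof that treats all
$k\geq 0$ at once. The key point is that if two weighted homogeneous plane
curve singularities have coprime degrees, and have $r$ and $s$ branches, then
the link of their sum is $\#(r-1)(s-1)S^{2}\times S^{3}$.
\end{abstract}
\maketitle

\section{Introduction}

The Reeb vector field of a Sasakian manifold defines a foliation which is
transversely K\"ahler, and the Sasakian structure is called negative when the
first Chern class of this transverse geometry is negative. Such structures are
the odd-dimensional relatives of K\"ahler manifolds with ample canonical
bundle. Boyer, Galicki and Matzeu \cite{BGM} showed how to obtain Sasaki
$\eta$-Einstein and Lorentzian Sasaki-Einstein metrics from them, and Boyer and
Galicki \cite[Open Problem 10.3.6]{BG} asked whether they exist on
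$\#kS^{2}\times S^{3}$ for every $k$.

Gomez \cite{Gom} showed that they do. His proof uses one family of links for
even $k\geq 8$, another for odd $k\geq 3$, two further links for $k=4,6$, and
examples from \cite{BGM} for $k\leq 2$. To exclude torsion in homology he finds
the branch curves of the quotient orbifolds, computes their genera and applies
a theorem of Koll\'ar \cite{Kol}. The Betti numbers come from a separate
calculation with the Milnor-Orlik algorithm \cite{MO}. Mu\~noz, Sch\"utt and
Tralle \cite{MST} later gave another construction of negative Sasakian
structures on these manifolds, using Seifert bundles and elliptic surfaces for
$k\geq 4$ and additional arguments for small $k$.

In this article we prove Gomez's theorem in the following form, where
$\#0S^{2}\times S^{3}$ means $S^{5}$.

\begin{theorem}\label{main}
Let $k\geq 0$, put $m=k+1$, and let $p>12$ be an integer prime to $6m$, for
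instance $p=12m+1$. Then the link of
\begin{equation}\label{family}
f=x^{2m}+y^{3m}+z^{p}+zt^{p}
\end{equation}
is diffeomorphic to $\#kS^{2}\times S^{3}$, and its natural Sasakian structure
is negative. This link admits negative Sasaki $\eta$-Einstein and Lorentzian
Sasaki-Einstein metrics. Thus all three kinds of structure exist on
$\#kS^{2}\times S^{3}$ for every $k$.
\end{theorem}

The idea is to regard $f$ as a sum $P(x,y)+Q(z,t)$. The second homology of the
link is the group of coinvariants of the monodromy of $f$, and this monodromy
is the tensor product of those of $P$ and $Q$. When the two factors have
coprime orders, taking coinvariants commutes with the tensor product. For a
plane curve with $r$ branches the coinvariants are just $\Z^{r-1}$. So the rank
and the absence of torsion are obtained together, by counting factors of $P$
and $Q$. There are no cases, and neither Koll\'ar's theorem, the genus formula
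nor the Milnor-Orlik algorithm is needed. Apart from textbook material we quote
three general theorems, all of which \cite{Gom} uses as well: Milnor's
fibration theorem, Smale's classification and the transverse Aubin-Yau theorem.

The tensor product formula is due to Sebastiani and Thom \cite{ST} and, for
weighted homogeneous polynomials, to Oka \cite{Oka}; we include a proof of the
case we need. The use of coprime exponents to simplify the homology of a link
goes back to Brieskorn \cite{Bri}. Sums of two plane curve singularities also
have precedents here. The two infinite families in \cite{Gom} have this form
(see Remark \ref{compare}), and so do the singularities $uv+Q(z,t)$ with which
Collins and Sz\'ekelyhidi \cite{CS} obtain Riemannian Sasaki-Einstein metrics
on the same manifolds.

Sections 2 and 3 recall standard material on links and on the two kinds of
metric. Section 4 contains the new argument. It ends with the corollary that
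each $\#kS^{2}\times S^{3}$ carries infinitely many of these structures.

\section{Links of Weighted Homogeneous Singularities and Their Sasakian
Geometry}

Let $n\geq 1$. Positive integer weights $\w=(w_{0},\dots,w_{n})$ define an
action
$$\tau\cdot(z_{0},\dots,z_{n})=(\tau^{w_{0}}z_{0},\dots,\tau^{w_{n}}z_{n})$$
of $\C^{*}$ on $\C^{n+1}$. Write $|\w|=\sum w_{j}$. Let $f$ be a polynomial
which is weighted homogeneous of degree $d$, so that
$f(\tau\cdot z)=\tau^{d}f(z)$, and which has an isolated singularity, so that
the origin is its only critical point. Its \emph{link}, \emph{Milnor fiber} and
\emph{monodromy} are
$$L_{f}=f^{-1}(0)\cap S^{2n+1},\qquad F_{f}=f^{-1}(1),\qquad
h_{f}(z)=e^{2\pi i/d}\cdot z.$$
Note that $h_{f}^{d}$ is the identity.

\begin{theorem}[Milnor {\cite[\S\S 4--6, 9]{Mil}}]\label{milnor}
The link $L_{f}$ is a closed $(n-2)$-connected manifold of dimension $2n-1$.
Its complement in $S^{2n+1}$ fibers over the circle with fiber $F_{f}$ and
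monodromy $h_{f}$, and $F_{f}$ has the homotopy type of a bouquet of
$n$-spheres.
\end{theorem}

The link is a regular level set of $f|_{S^{2n+1}}$. It therefore has trivial
normal bundle in the sphere, and so it is orientable and spin.

All homology groups will have integer coefficients. The group of coinvariants
of the monodromy is
$$A_{f}=\coker\bigl(h_{f*}-1:H_{n}(F_{f})\longrightarrow H_{n}(F_{f})\bigr).$$

\begin{lemma}\label{wang}
If $n=3$, then $A_{f}\cong H_{2}(L_{f})$. If $n=1$ and $L_{f}$ has $r$
components, then $A_{f}\cong\Z^{r-1}$.
\end{lemma}

\begin{proof}
The Wang sequence of the fibration gives an exact sequence
$$0\longrightarrow A_{f}\longrightarrow H_{n}(S^{2n+1}\setminus L_{f})
\longrightarrow H_{n-1}(F_{f})\xrightarrow{\,h_{f*}-1\,}H_{n-1}(F_{f}),$$
and $H_{n}(S^{2n+1}\setminus L_{f})\cong H^{n}(L_{f})\cong H_{n-1}(L_{f})$ by
Alexander and Poincar\'e duality. If $n=3$, then $H_{2}(F_{f})=0$. If $n=1$,
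then $F_{f}$ is connected, and $A_{f}$ is the kernel of a surjection
$\Z^{r}\to\Z$.
\end{proof}

We turn to the geometry, for which \cite{BG} is a general reference. A
Riemannian manifold $(M,g)$ is \emph{Sasakian} if its cone $dr^{2}+r^{2}g$ is
K\"ahler. It then has a contact form $\eta$ with Reeb field $\xi$, and
$g=g^{T}+\eta\otimes\eta$, where $g^{T}$ is a K\"ahler metric transverse to the
Reeb foliation, with K\"ahler form $\frac12 d\eta$. The Ricci form of $g^{T}$
represents $2\pi c_{1}^{B}$, where $c_{1}^{B}$ is the first Chern class in the
basic cohomology of the foliation.

\begin{definition}
A Sasakian structure is \emph{negative} if $c_{1}^{B}$ has a negative definite
basic $(1,1)$-form as a representative.
\end{definition}

Now let $n=3$ and $\gcd(w_{0},\dots,w_{3})=1$. The link has a natural Sasakian
structure \cite[Chapter 9]{BG} with
$$\eta=\frac{\sum\Imag(\bar z_{j}\,dz_{j})}{\sum w_{j}|z_{j}|^{2}},$$
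whose Reeb flow is the action of the unit circle in $\C^{*}$. Its transverse
complex structure is that of the orbifold $\mathcal{Z}_{f}=C_{f}/\C^{*}$, where
$C_{f}=f^{-1}(0)\setminus\{0\}$. The local sections of the orbifold line bundle
$\mathcal{O}(j)$ are the holomorphic functions of degree $j$ on invariant open
subsets of $C_{f}$. The form $\eta$ is a connection on the circle bundle
$L_{f}$ of $\mathcal{O}(-1)$, and $d\eta/2\pi$ represents
$c_{1}(\mathcal{O}(1))$. The following adjunction formula is well known
(cf.\ \cite[Proposition 9.2.4]{BG}).

\begin{lemma}\label{adj}
On $L_{f}$ we have $2\pi c_{1}^{B}=(|\w|-d)[d\eta]_{B}$.
\end{lemma}

\begin{proof}
The Poincar\'e residue $\Omega$ of $dz_{0}\wedge\dots\wedge dz_{3}/f$ is a
nowhere vanishing holomorphic $3$-form on $C_{f}$ of degree $|\w|-d$. Let $E$
be the vector field generating the $\C^{*}$-action. The local sections of the
orbifold canonical bundle of $\mathcal{Z}_{f}$ are the invariant holomorphic
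$2$-forms on $C_{f}$ whose contraction with $E$ is zero. These are exactly the
forms $\phi\,\iota_{E}\Omega$ with $\phi$ holomorphic of degree $d-|\w|$. So
this bundle is $\mathcal{O}(d-|\w|)$, and its first Chern class is
$-c_{1}^{B}$.
\end{proof}

\section{Negative $\eta$-Einstein and Lorentzian Sasaki-Einstein Metrics}

In this section $M$ is a closed $5$-manifold. The material is due to Boyer,
Galicki and Matzeu \cite[\S\S 4--6]{BGM}.

\begin{definition}
A Sasakian metric $g$ on $M$ is \emph{negative $\eta$-Einstein} if
$\Ric_{g}=\lambda g+\nu\,\eta\otimes\eta$ for constants $\lambda<-2$ and $\nu$.
A Lorentzian metric $g$ is \emph{Lorentzian Sasakian} if the cone
$-dr^{2}+r^{2}g$ is pseudo-K\"ahler, and \emph{Lorentzian Sasaki-Einstein} if
in addition $g$ is Einstein.
\end{definition}

Given a Sasakian structure, put $g_{\pm}=g^{T}\pm\eta\otimes\eta$. Then $g_{+}$
is the Sasakian metric and $g_{-}$ is Lorentzian Sasakian, with $\xi$ as its
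unit timelike Killing field (see \cite{Bau}, \cite[\S 5]{BGM}). O'Neill's
submersion formulas give
\begin{equation}\label{oneill}
\Ric_{g_{\pm}}=\Ric^{T}\mp 2g^{T}+4\,\eta\otimes\eta,
\end{equation}
where $\Ric^{T}$ is the Ricci tensor of $g^{T}$. The only analytic input is the
transverse form of the theorem of Aubin and Yau.

\begin{theorem}[\cite{ElK}, {\cite[Theorem 17]{BGM}}]\label{AY}
Suppose that $M$ has a Sasakian structure for which $c_{1}^{B}$ is a negative
multiple of $[d\eta]_{B}$. Then $M$ has a Sasakian structure with the same Reeb
foliation such that $\Ric^{T}=-\kappa g^{T}$ for some constant $\kappa>0$.
\end{theorem}

\begin{proposition}\label{metrics}
If $n=3$ and $d>|\w|$, then the natural Sasakian structure on $L_{f}$ is
negative. Moreover, $L_{f}$ admits negative Sasaki $\eta$-Einstein and
Lorentzian Sasaki-Einstein metrics with the same Reeb foliation.
\end{proposition}

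\begin{proof}
By Lemma \ref{adj}, $c_{1}^{B}$ is a negative multiple of the class of the
positive form $d\eta$. So the structure is negative and Theorem \ref{AY}
applies. For $c>0$, replacing $(\xi,\eta,g^{T})$ by $(\xi/c,c\eta,cg^{T})$
gives another Sasakian structure with the same $\Ric^{T}$. Hence we may assume
$\kappa=6$, and then \eqref{oneill} reads
\[
\Ric_{g_{+}}=-8g_{+}+12\,\eta\otimes\eta,\qquad \Ric_{g_{-}}=-4g_{-}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We shall recognize our links by means of Smale's classification.

\begin{theorem}[Smale \cite{Sm}]\label{smale}
A closed simply connected spin $5$-manifold $M$ with $H_{2}(M)\cong\Z^{k}$ is
diffeomorphic to $\#kS^{2}\times S^{3}$.
\end{theorem}

Let $P(x,y)$ and $Q(z,t)$ be weighted homogeneous polynomials with isolated
singularities, of degree $a$ for the weights $(w_{0},w_{1})$ and of degree $b$
for the weights $(w_{2},w_{3})$. Then $f=P+Q$ has an isolated singularity, and
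has degree $ab$ for the weights $(bw_{0},bw_{1},aw_{2},aw_{3})$. In particular
$h_{f}=h_{P}\times h_{Q}$ on $\C^{2}\times\C^{2}$.

\begin{proposition}\label{key}
Suppose that $\gcd(a,b)=1$, and that $L_{P}$ and $L_{Q}$ have $r$ and $s$
components. Then $L_{f}$ is diffeomorphic to $\#(r-1)(s-1)S^{2}\times S^{3}$.
\end{proposition}

\begin{proof}
Write $u=(x,y)$ and $v=(z,t)$, and let $\C^{*}$ act on $u$ and on $v$ with the
weights of $P$ and of $Q$. Let $\alpha$ and $\beta$ be the automorphisms of
$H_{1}(F_{P})$ and $H_{1}(F_{Q})$ induced by $h_{P}$ and $h_{Q}$.

\smallskip
\noindent\textbf{Step 1: the monodromy} (cf.\ \cite{ST,Oka}).
Since $P+Q=1$ on $F_{f}$, the open subsets
$$U=\{\Real P(u)>0\},\qquad V=\{\Real Q(v)>0\}$$
cover $F_{f}$. Using principal roots, put $u'=P(u)^{-1/a}\cdot u\in F_{P}$ on
$U$ and $v'=Q(v)^{-1/b}\cdot v\in F_{Q}$ on $V$. We obtain homeomorphisms
\begin{align*}
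U&\cong F_{P}\times\{v:\Real Q(v)<1\}, & (u,v)&\mapsto(u',v),\\
U\cap V&\cong F_{P}\times F_{Q}\times\{\zeta:0<\Real\zeta<1\}, &
(u,v)&\mapsto(u',v',P(u)).
\end{align*}
The set $\{\Real Q<1\}$ contracts to the origin by $v\mapsto\tau\cdot v$,
$0\leq\tau\leq 1$. Thus $U\simeq F_{P}$, and likewise $V\simeq F_{Q}$. These are
bouquets of circles up to homotopy, so the Mayer-Vietoris sequence and the
K\"unneth formula give
$$H_{3}(F_{f})\cong H_{2}(U\cap V)\cong H_{1}(F_{P})\otimes H_{1}(F_{Q}).$$
The map $h_{f}$ preserves $U$ and $V$, and acts on $U\cap V$ as
$h_{P}\times h_{Q}\times\mathrm{id}$. By naturality, $h_{f*}$ corresponds to
$\alpha\otimes\beta$.

\smallskip
\noindent\textbf{Step 2: the coinvariants.}
We have $\alpha^{a}=1$ and $\beta^{b}=1$ with $a$ and $b$ coprime. By the
Chinese remainder theorem, $\alpha\otimes 1$ and $1\otimes\beta$ are both
powers of their product $\alpha\otimes\beta$. Hence making $\alpha\otimes\beta$
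act trivially is the same as making both of them act trivially, that is,
$$\operatorname{im}(\alpha\otimes\beta-1)=
\operatorname{im}\bigl((\alpha-1)\otimes 1\bigr)+
\operatorname{im}\bigl(1\otimes(\beta-1)\bigr).$$
By right exactness of the tensor product, $A_{f}\cong A_{P}\otimes A_{Q}$.
Lemma \ref{wang} turns this into
$$H_{2}(L_{f})\cong\Z^{r-1}\otimes\Z^{s-1}.$$
Since $L_{f}$ is simply connected and spin, Theorem \ref{smale} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial \eqref{family} is the sum of
$$P=x^{2m}+y^{3m}=\prod_{\zeta^{m}=-1}(x^{2}-\zeta y^{3})
\qquad\text{and}\qquad Q=z^{p}+zt^{p}=z(z^{p-1}+t^{p}).$$
Each has the origin as its only critical point. The first has degree $6m$ for
the weights $(3,2)$, and the second has degree $p^{2}$ for the weights
$(p,p-1)$. These degrees are coprime. Away from the origin, the zero set of
each displayed factor is a single $\C^{*}$-orbit, so it meets $S^{3}$ in one
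circle. Thus $r=m=k+1$ and $s=2$, and Proposition \ref{key} shows that $L_{f}$
is diffeomorphic to $\#kS^{2}\times S^{3}$.

The degree of $f$ is $d=6mp^{2}$ for the weights
$\w=(3p^{2},2p^{2},6mp,6m(p-1))$, which have no common factor. Since $p>12$,
$$\frac{|\w|}{d}=\frac{1}{2m}+\frac{1}{3m}+\frac{1}{p}+\frac{p-1}{p^{2}}
<\frac{5}{6}+\frac{2}{p}<1.$$
The remaining assertions now follow from Proposition \ref{metrics}.
\end{proof}

\begin{remark}\label{compare}
Proposition \ref{key} also identifies the links in the two infinite families of
\cite{Gom}. For $(x^{4}+y^{2})+(z^{j}+t^{j})$ with $j$ odd, the degrees are $4$
and $j$, and $(r,s)=(2,j)$. For
$(x^{4}+y^{8j+2})+(z^{4j+1}t+zt^{2j+1})$, the degrees are $4(4j+1)$ and $4j+3$,
and $(r,s)=(2,2j+2)$. This recovers the Betti numbers $j-1$ and $2j+1$ found
there.
\end{remark}

The freedom in the choice of $p$ has the following consequence.

\begin{corollary}
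For every $k\geq 0$, the manifold $\#kS^{2}\times S^{3}$ admits infinitely many
negative Sasaki $\eta$-Einstein structures, and infinitely many Lorentzian
Sasaki-Einstein structures, whose Reeb foliations are pairwise
non-diffeomorphic.
\end{corollary}

\begin{proof}
The circle acts effectively on the link of \eqref{family}, so the holonomy
group of a leaf is its isotropy group. For fixed $p$ the orders of these groups
are bounded by the largest weight. The leaves in $\{z=t=0\}$ have isotropy of
order $\gcd(3p^{2},2p^{2})=p^{2}$. Hence the largest order of a holonomy group,
which is an invariant of the foliation, is finite for each $p$ and tends to
infinity with $p$.
\end{proof}

\end{document}
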